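\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Lie}{\mathcal L}

\begin{document}

\title{A short proof of the Raulot--Savo eigenvalue estimate for differential forms\footnote{Classification AMS 2020: 58J50, 58J32, 53C24. \newline Keywords: Manifolds with boundary, Hodge Laplacian, Cartan formula, Rigidity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sharp lower bound of Raulot and Savo for the Hodge Laplacian on exact $p$-forms of the boundary of a compact manifold, under their weakest hypotheses and with the equality case. Their Reilly formula for differential forms is replaced by Cartan's formula for the Lie derivative, applied to a closed and co-closed form and to its Hodge dual. Neither the spectrum of the sphere nor any rigidity theorem is quoted.
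\end{abstract}

\section{Introduction}

Throughout, $(\Omega^{n+1},g)$ is a compact, connected Riemannian manifold whose boundary $\Sigma$ is smooth and non-empty. We do not assume that $\Omega$ is orientable or that $\Sigma$ is connected. Using the integral formula of Reilly \cite{reilly}, Xia \cite{xia} showed that the first positive eigenvalue of the Laplacian of $\Sigma$ is at least $nc^2$ when $\Ric_\Omega\geq 0$ and the principal curvatures are at least $c>0$. Raulot and Savo \cite{rs} extended Reilly's formula to differential forms, and deduced a version of Xia's bound in every degree. The purpose of this note is to prove their theorem by a shorter route.

\subsection{The main estimate}

Let $N$ be the inner unit normal of $\Sigma$, let $S(X)=-\nabla_XN$ be the shape operator, and put $H=\frac1n{\rm tr}\,S$. For $1\leq k\leq n$ we write $\sigma_k(x)$ for the sum of the $k$ smallest eigenvalues of $S$ at $x$, and $\sigma_k(\Sigma)$ for its minimum over $\Sigma$. The average of the $k$ smallest eigenvalues is non-decreasing in $k$:
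\begin{equation}\label{averages}
\sigma_1(x)\leq\frac{\sigma_2(x)}{2}\leq\dots\leq\frac{\sigma_n(x)}{n}=H(x).
\end{equation}
The endomorphism $W^{[k]}_\Omega$ of $k$-forms is defined by the Bochner formula $\Delta=\nabla^*\nabla+W^{[k]}_\Omega$, where $\Delta=d\delta+\delta d$. In particular $W^{[1]}_\Omega=\Ric_\Omega$. Finally, $\lambda'_{1,p}(\Sigma)$ denotes the lowest eigenvalue of the Hodge Laplacian of $\Sigma$ on exact $p$-forms.

\begin{thm}[{\cite[Theorem 5]{rs}}]\label{main}
Let $1\leq p\leq\frac{n+1}2$. If $W^{[p]}_\Omega\geq0$ and $\sigma_p(\Sigma)>0$, then
$$
\lambda'_{1,p}(\Sigma)\geq\sigma_p(\Sigma)\,\sigma_{n-p+1}(\Sigma).
$$
Euclidean balls give equality. If moreover $\Ric_\Omega\geq0$, they are the only manifolds which do.
\end{thm}

By Gallot and Meyer \cite{gm}, a non-negative curvature operator makes every $W^{[k]}_\Omega$ non-negative, including the Ricci tensor. Theorem \ref{main} therefore contains \cite[Theorem 1]{rs}, which is the statement under that stronger assumption.

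\subsection{Earlier proofs}

The proof in \cite{rs} rests on a Reilly formula valid for arbitrary $p$-forms. To establish it, one writes the Green formula for the Hodge Laplacian, differentiates the tangential and normal parts of a form along $\Sigma$ by the Gauss formula, and sums over a frame to obtain two commutation relations. These are used to transform four boundary terms, and an identity between the shape operator and the Hodge star brings out the $(n-p+1)$-curvatures. The equality case then relies on the spectrum of the round sphere and on a rigidity theorem of Ros \cite{ros}.

The same Reilly formula underlies the extensions of the estimate by Kwong \cite{kwong} and by Ginoux, Habib and Raulot \cite{ghr}. Savo \cite[Theorem 7]{savo} obtained a related sharp bound from the Bochner formula of $\Sigma$ itself. That result assumes $p\leq\frac n2$ and a lower bound for the ambient curvature operator, so it does not cover Theorem \ref{main}.

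\subsection{The present proof}

The only $p$-form on $\Omega$ needed for the estimate is closed and co-closed, and we use this from the start. For a closed form $\xi$, Cartan's formula reads $\Lie_N\xi=di_N\xi$, which gives the tangential part of $\nabla_N\xi$ at once. The normal part is given by the same formula for the closed form $\star\xi$. This replaces the whole computation described above: no frame, no covariant derivative of $\Sigma$ and no Green formula for the Hodge Laplacian is needed, and there are no terms to cancel. Applied to a constant form, the same identity shows that balls give equality.

The estimate then follows because $|\xi|^2$ is subharmonic. The rigidity follows from the same property of $|du|^2$, where $u$ has constant Laplacian and vanishes on $\Sigma$. Besides the formulas of Cartan, Bochner and Stokes, we use only two textbook existence results, neither involving curvature: the Hodge decomposition on $\Omega$ and the solvability of the Dirichlet problem for functions.

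Three ideas are retained from \cite{rs}: the choice of the extension $\xi$, the completion of a square, and the detection of equality through the ratio $\Vol(\Sigma)/\Vol(\Omega)$. As in \cite{ghr}, we work with an arbitrary exact form rather than with a co-exact eigenform. Section \ref{rigidity} follows the method of Reilly and Ros, and is included to make the proof complete.

\section{The normal derivative of a harmonic field}\label{tools}

All forms are smooth up to the boundary, and $|\cdot|$ is the pointwise norm. If $\omega$ is a $k$-form with $\Delta\omega=0$, the Bochner formula gives
$$
-\tfrac12\Delta|\omega|^2=|\nabla\omega|^2+\scal{W^{[k]}_\Omega\omega}{\omega}.
$$
Since $\int_\Omega\Delta f=\int_\Sigma\partial f/\partial N$ for every function $f$, it follows that
\begin{equation}\label{flux}
\int_\Omega|\nabla\omega|^2+\int_\Sigma\scal{\nabla_N\omega}{\omega}\leq0
\qquad\text{if $\Delta\omega=0$ and $W^{[k]}_\Omega\geq0$.}
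\end{equation}

Let $J:\Sigma\to\Omega$ be the inclusion. Along $\Sigma$, a form $\omega$ splits orthogonally into its tangential part $J^*\omega$ and its normal part $i_N\omega$, both regarded as forms on $\Sigma$. The operators of $\Sigma$ are written $d^\Sigma,\delta^\Sigma,\Delta^\Sigma,\star_\Sigma$. The shape operator acts on $k$-forms of $\Sigma$ by
$$
(S^{[k]}\alpha)(X_1,\dots,X_k)=\sum_{j=1}^k\alpha(X_1,\dots,SX_j,\dots,X_k).
$$
The eigenvalues of $S^{[k]}$ are the sums of $k$ principal curvatures with distinct indices, so $S^{[k]}\geq\sigma_k(\Sigma)$. We set
$$
q=n-p+1,\qquad T=\star_\Sigma^{-1}S^{[q]}\star_\Sigma .
$$
The operator $T$ acts on $(p-1)$-forms, does not depend on the local orientation used to define it, and satisfies $T\geq\sigma_q(\Sigma)$.

A \emph{harmonic field} is a form which is both closed and co-closed.

\begin{lemma}\label{normal}
Let $\xi$ be a harmonic field of degree $p$ on $\Omega$, and put $\alpha=J^*\xi$, $\beta=i_N\xi$. Then
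$$
J^*\nabla_N\xi=d^\Sigma\beta+S^{[p]}\alpha,\qquad
i_N\nabla_N\xi=\delta^\Sigma\alpha+T\beta.
$$
\end{lemma}

The statement is equivalent to a special case of the commutation relations in \cite[Section 6]{rs}. We derive it directly from Cartan's formula in Section \ref{cartan}.

\section{The lower bound}

\subsection{Extension of exact forms}

We use the Hodge--Morrey decomposition \cite[Section 2.4]{schwarz} in the following form: \emph{every smooth $p$-form on $\Omega$ can be written $d\theta+\xi$, with $\theta$ and $\xi$ smooth, $J^*\theta=0$ and $\delta\xi=0$.} (If $\Omega$ is not orientable, decompose on the orientation cover and average over the deck group.)

Let $\alpha=d^\Sigma\phi$ be an exact $p$-form on $\Sigma$. Extend $\phi$ arbitrarily to a form $\tilde\phi$ on $\Omega$, write $d\tilde\phi=d\theta+\xi$ as above, and put $\psi=\tilde\phi-\theta$. Then
\begin{equation}\label{extension}
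\xi=d\psi,\qquad\delta\xi=0,\qquad J^*\psi=\phi.
\end{equation}
In particular $\xi$ is a harmonic field with $J^*\xi=\alpha$. This is the extension of Duff and Spencer \cite{ds} used in \cite{rs}.

\subsection{Proof of Theorem \ref{main}}

Put $a=\sigma_p(\Sigma)$ and $b=\sigma_q(\Sigma)$. Since $p\leq q$ and $a>0$, we have $b>0$ by \eqref{averages}.

Let $\alpha$ be an exact $p$-form on $\Sigma$, let $\xi$ be its extension \eqref{extension}, and put $\beta=i_N\xi$. By Lemma \ref{normal},
$$
\scal{\nabla_N\xi}{\xi}\geq\scal{d^\Sigma\beta}{\alpha}+\scal{\delta^\Sigma\alpha}{\beta}+a|\alpha|^2+b|\beta|^2.
$$
The first two terms on the right have the same integral over the closed manifold $\Sigma$. Hence \eqref{flux} gives
$$
\int_\Omega|\nabla\xi|^2+\int_\Sigma\Big(2\scal{\delta^\Sigma\alpha}{\beta}+a|\alpha|^2+b|\beta|^2\Big)\leq0 .
$$
Multiplying by $b$ and adding $\int_\Sigma|\delta^\Sigma\alpha|^2$ to both sides, we obtain
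\begin{equation}\label{key}
ab\int_\Sigma|\alpha|^2+b\int_\Omega|\nabla\xi|^2+\int_\Sigma|\delta^\Sigma\alpha+b\beta|^2\leq\int_\Sigma|\delta^\Sigma\alpha|^2 .
\end{equation}
If $\alpha$ is an exact eigenform with eigenvalue $\lambda$, the right-hand side equals $\lambda\int_\Sigma|\alpha|^2$. Therefore $\lambda'_{1,p}(\Sigma)\geq ab$.

\medskip

\noindent{\bf Euclidean balls.} On the boundary of a ball, $S^{[p]}=a\,{\rm Id}$ and $T=b\,{\rm Id}$. For a non-zero constant $p$-form $\xi$, Lemma \ref{normal} becomes
$$
d^\Sigma\beta=-a\alpha,\qquad\delta^\Sigma\alpha=-b\beta .
$$
Thus $\alpha$ is exact and $\Delta^\Sigma\alpha=ab\,\alpha$. Moreover $\alpha\neq0$, since otherwise $\beta$, and hence $\xi$, would vanish as well. So equality holds.

\medskip

\noindent{\bf The equality case.} Suppose that $\lambda'_{1,p}(\Sigma)=ab$. Take a corresponding eigenform $\alpha=d^\Sigma\phi$, normalized by $\int_\Sigma|\alpha|^2=b$. By \eqref{key}, $\xi$ is parallel and $\beta=-\frac1b\delta^\Sigma\alpha$. Hence
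$$
\int_\Sigma|\xi|^2=\int_\Sigma|\alpha|^2+\frac1{b^2}\int_\Sigma|\delta^\Sigma\alpha|^2=b+a,
$$
while \eqref{extension} and the Stokes formula give
$$
\int_\Omega|\xi|^2=\int_\Omega\scal{d\psi}{\xi}=-\int_\Sigma\scal{\phi}{\beta}=\frac1b\int_\Sigma\scal{d^\Sigma\phi}{\alpha}=1 .
$$
As $|\xi|$ is constant, these two identities and \eqref{averages} show that
$$
\frac{\Vol(\Sigma)}{\Vol(\Omega)}=a+b\leq pH+qH=(n+1)H
$$
at every point of $\Sigma$. If $\Ric_\Omega\geq0$, then $\Omega$ is a Euclidean ball by Proposition \ref{ball} below. \hfill$\square$

\begin{rem}
With no assumption on the Ricci curvature, \eqref{key} shows that in case of equality every first exact eigenform is the restriction of a parallel form. This is the additional fact used in the applications of \cite[Section 4]{rs}.
\end{rem}

\section{Rigidity of the ball}\label{rigidity}

The next statement is the part of \cite[Theorem 1]{ros} that we need. The choice of the function $u$ is that of \cite{reilly, ros}, and the boundary term is arranged as in Magnanini and Poggesi \cite{mp} (see \cite{frs} for manifolds). The rigidity of the equation $\nabla^2u=g$ is classical \cite{tashiro, reilly}.

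\begin{prop}\label{ball}
Let $R=(n+1)\Vol(\Omega)/\Vol(\Sigma)$. If $\Ric_\Omega\geq0$ and $H\geq1/R$ on $\Sigma$, then $\Omega$ is isometric to a Euclidean ball.
\end{prop}

\begin{proof}
Solve ${\rm tr}\,\nabla^2u=n+1$ on $\Omega$ with $u=0$ on $\Sigma$. Along $\Sigma$ we have $\nabla u=-vN$, where the function $v$ has mean value $R$ by the divergence theorem. For $X$ tangent to $\Sigma$ this gives $\nabla^2u(X,X)=v\scal{SX}{X}$, so that
$$
\scal{\nabla_Ndu}{du}=-v\,\nabla^2u(N,N)=nHv^2-(n+1)v.
$$
On the other hand
$$
\int_\Omega|\nabla^2u|^2=\int_\Omega|\nabla^2u-g|^2+(n+1)\Vol(\Omega)=\int_\Omega|\nabla^2u-g|^2+\int_\Sigma v.
$$
Since $\Delta du=d\Delta u=0$, we may apply \eqref{flux} to $du$, and we find
$$
\int_\Omega|\nabla^2u-g|^2\leq n\int_\Sigma(v-Hv^2)\leq-\frac nR\int_\Sigma v(v-R)=-\frac nR\int_\Sigma(v-R)^2 .
$$
Hence $\nabla^2u=g$.

In particular $u$ has no interior maximum, so it is negative in the interior. Let $o$ be a minimum point and write $u(o)=-r^2/2$ with $r>0$. Along a unit speed geodesic $\gamma$ issuing from $o$, the field $\nabla u-t\gamma'$ is parallel and vanishes at $t=0$. Therefore
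\begin{equation}\label{radial}
\nabla u(\gamma(t))=t\gamma'(t),\qquad u(\gamma(t))=\tfrac12(t^2-r^2),
\end{equation}
and $\gamma$ first meets $\Sigma$ at time $r$. So $F=\exp_o$ is defined on the closed ball $B\subset T_o\Omega$ of radius $r$. It is injective, because by \eqref{radial} the value of $\nabla u$ at $\gamma(t)$ determines $t$ and, if $t>0$, the geodesic $\gamma$.

Let $x^i$ be orthonormal coordinates on $T_o\Omega$, and put $h=F^*g$. By \eqref{radial}, $F$ carries the field $E=\sum x^i\partial_i$ to $\nabla u$. From $\Lie_{\nabla u}g=2g$ we get $\Lie_Eh=2h$, that is, $E(h_{ij})=0$. Thus $h_{ij}=h_{ij}(0)=\delta_{ij}$, and $F$ is a local isometry. The image of the open ball is then open in the interior of $\Omega$. It is also closed there, being equal to $F(B)\setminus\Sigma$. By connectedness the compact set $F(B)$ contains the whole interior, so $F:B\to\Omega$ is an isometry.
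\end{proof}

\section{Proof of Lemma \ref{normal}}\label{cartan}

Extend $N$ to a vector field on $\Omega$. As the connection is torsion-free, every $k$-form $\omega$ satisfies
$$
(\Lie_N\omega-\nabla_N\omega)(X_1,\dots,X_k)=\sum_{j=1}^k\omega(X_1,\dots,\nabla_{X_j}N,\dots,X_k).
$$
On vectors tangent to $\Sigma$, the right-hand side is $-S^{[k]}J^*\omega$. If $\omega$ is closed, then $\Lie_N\omega=di_N\omega$ by Cartan's formula, and so
\begin{equation}\label{closed}
J^*\nabla_N\omega=d^\Sigma i_N\omega+S^{[k]}J^*\omega .
\end{equation}
For $\omega=\xi$ this is the first identity.

The second identity is local, so we may choose orientations with ${\rm vol}_\Omega=N^\flat\wedge{\rm vol}_\Sigma$. Then $J^*\star=\star_\Sigma\, i_N$ and $i_N\star=(-1)^p\star_\Sigma J^*$ on $p$-forms. The $q$-form $\star\xi$ is closed, and $\star$ commutes with $\nabla_N$. Hence \eqref{closed} for $\omega=\star\xi$ reads
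$$
\star_\Sigma\, i_N\nabla_N\xi=(-1)^pd^\Sigma\star_\Sigma\alpha+S^{[q]}\star_\Sigma\beta .
$$
Since $\delta^\Sigma=(-1)^p\star_\Sigma^{-1}d^\Sigma\star_\Sigma$ on $p$-forms, applying $\star_\Sigma^{-1}$ gives the second identity. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{ds}
G.F.D. Duff and D.C. Spencer, \emph{Harmonic tensors on Riemannian manifolds with boundary}, Ann. of Math. \textbf{56} (1952), 128--156.

\bibitem{frs}
A. Freitas, A. Roncoroni and M. Santos, \emph{A note on Serrin's type problem on Riemannian manifolds}, arXiv:2305.19772.

\bibitem{gm}
S. Gallot and D. Meyer, \emph{Op\'erateur de courbure et laplacien des formes diff\'erentielles d'une vari\'et\'e riemannienne}, J. Math. Pures Appl. \textbf{54} (1975), 259--284.

\bibitem{ghr}
N. Ginoux, G. Habib and S. Raulot, \emph{A Poincar\'e formula for differential forms and applications}, SIGMA \textbf{19} (2023), 088, 17 pages.

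\bibitem{kwong}
K.-K. Kwong, \emph{Some sharp Hodge Laplacian and Steklov eigenvalue estimates for differential forms}, Calc. Var. Partial Differential Equations \textbf{55} (2016); arXiv:1207.3999.

\bibitem{mp}
R. Magnanini and G. Poggesi, \emph{On the stability for Alexandrov's Soap Bubble theorem}, J. Anal. Math. \textbf{139} (2019), 179--205; arXiv:1610.07036.

\bibitem{rs}
S. Raulot and A. Savo, \emph{A Reilly formula and eigenvalue estimates for differential forms}, J. Geom. Anal. \textbf{21} (2011), 620--640; arXiv:1003.0817.

\bibitem{reilly}
R.C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\bibitem{ros}
A. Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana \textbf{3} (1987), 447--453.

\bibitem{savo}
A. Savo, \emph{The Bochner formula for isometric immersions}, Pacific J. Math. \textbf{272} (2014), 395--422.

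\bibitem{schwarz}
G. Schwarz, \emph{Hodge Decomposition: A Method for Solving Boundary Value Problems}, Lecture Notes in Mathematics 1607, Springer (1995).

\bibitem{tashiro}
Y. Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. \textbf{117} (1965), 251--275.

\bibitem{xia}
C. Xia, \emph{Rigidity of compact manifolds with boundary and nonnegative Ricci curvature}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1801--1806.

\end{thebibliography}

\end{document}
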